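# Interlacing of Relaxation and First Passage in Driven Markov Dynamics: A Sharp Threshold at Affinity 2π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under detailed balance, the relaxation rates of a Markov process interlace with its first passage rates to a point target. We determine what remains of this duality under driving. In any finite network with cycle affinities at most $\mathcal A$, all nonzero relaxation eigenvalues lie in a sector of half-angle $2\arctan(\mathcal A/2\pi)$ whose apex is the slowest first passage rate $\mu_1$. The fundamental inequality $\mu_1\le\operatorname{Re}\lambda_1$ therefore survives up to a driving of $2\pi k_{\rm B}T$ per cycle, and it can fail at any stronger driving. We also find the optimal angle for each number of states, and show that no comparison of a higher first passage rate with a nonzero relaxation rate survives in general networks. For rings and tilted periodic potentials the entire spectra interlace up to an optimal index shift $\lceil\mathcal A/2\pi\rceil$. The results bound search times in terms of relaxation, and turn a violation of interlacing into a lower bound on the driving force.

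## 1. Introduction

The kinetics of a stochastic system are commonly characterized by how fast it forgets its initial condition and by how long it takes to reach a target [1]. Both questions arise for enzymes, molecular motors, biochemical clocks and colloids in tilted landscapes. These systems operate out of equilibrium. Their driving is measured by cycle affinities, the free energies dissipated per completed cycle [2].

For reversible dynamics Hartich and Godec [3, 4] showed that the relaxation rates $\lambda_k$ and the first passage rates $\mu_k$ to a point target obey

$$\lambda_{k-1}\le\mu_k\le\lambda_k, \tag{1}$$

and they used this to construct the first passage time density from the relaxation modes. For reversible chains see also [5, 6]. The companion paper [4] carries the long-time asymptotics over to driven systems, but the generalization of the duality to irreversible dynamics was left open in [3].

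Without detailed balance, Hall and Porsching proved that every *real* nonzero relaxation eigenvalue is at least $\mu_1$ [7, 8]. This leaves out the oscillatory modes that driving creates. Quantitative renewal theorems bound relaxation through return times, but for irreversible chains they need kinetic information beyond $\mu_1$ [9]. A separate line of work confines complex eigenvalues by means of affinities. It includes the sector bound conjectured by Barato and Seifert [10] and proved by Ohga, Ito and Kolchinsky [11], and its recent refinements by winding numbers [12] and kinetic heterogeneity [13]. These bounds concern the relaxation spectrum alone and involve no target.

Here we extend the interlacing to driven dynamics, with optimal constants. For arbitrary networks we locate all relaxation eigenvalues relative to $\mu_1$. For one-dimensional driven systems we locate them relative to the whole first passage spectrum.

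Sec. 2 states the results for networks and Sec. 3 those for rings and tilted potentials. Sec. 4 draws consequences for long-time kinetics, and Sec. 5 concludes. The bounds are proved in Appendices A and B, and their optimality in Appendix C.

## 2. First passage and relaxation in driven networks

### 2.1. The slowest first passage rate

We consider a connected network of $N\ge3$ states with jump rates $W_{xy}$ from $x$ to $y\neq x$, where $W_{xy}>0$ if and only if $W_{yx}>0$. The matrix $\mathbf M$ defined by

$$(\mathbf Mu)_x=\sum_yW_{xy}(u_x-u_y)$$

has the relaxation eigenvalues $\lambda_0=0,\lambda_1,\dots,\lambda_{N-1}$. Deleting the row and column of the target state $a$ gives a matrix $\mathbf M_a$ with the first passage eigenvalues $\mu_1,\dots,\mu_{N-1}$. Both lists are ordered by increasing real part. By the Perron–Frobenius theorem $\mu_1$ is real and positive.

The Laplace transform of the propagator satisfies $\tilde P(a,s|a)=\det(s+\mathbf M_a)/\det(s+\mathbf M)$. The proof of Eq. (1) in [3] rests on the positivity of the residues of this function, which is lost under driving.

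A cycle $C$ is a closed path through at least three distinct states, none of them repeated. Its affinity, in units of $k_{\rm B}T$, is

$$\mathcal A_C=\Big|\sum_{x\to y\in C}\ln\frac{W_{xy}}{W_{yx}}\Big|.$$

We write $\mathcal A=\max_C\mathcal A_C$, with empty maxima equal to zero. Let $n_C$ be the number of states of $C$ *other than the target*, so that $2\le n_C\le N-1$.

All our bounds are expressed through two functions,

$$\tau(z)=\tan\frac{|\arg z|}{2},\qquad \Phi(\mathcal A;m,n)=\tanh\frac{\mathcal A}{4n}\,\cot\frac{\pi m}{2n}\quad(1\le m\le n). \tag{2}$$

We set $\tau(0)=0$ and $\tau=\infty$ on the negative real axis. Thus $\tau(z)\le1$ is equivalent to $\operatorname{Re}z\ge0$. Since $n\tanh(\mathcal A/4n)$ increases and $n\tan(\pi m/2n)$ decreases with $n$, the function $\Phi$ increases with $n$ to the limit $\Phi(\mathcal A;m,\infty)=\mathcal A/(2\pi m)$.

Our main result is the following. *For every network, every target state and every $k\ge1$,*

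$$\boxed{\;\tau(\lambda_k-\mu_1)\le\max_C\Phi(\mathcal A_C;1,n_C)\le\Phi(\mathcal A;1,N-1)\le\frac{\mathcal A}{2\pi}.\;} \tag{3}$$

*For every $N\ge3$ and $\mathcal A>0$, each value of the left-hand side strictly between $0$ and $\Phi(\mathcal A;1,N-1)$ is attained by an eigenvalue of an $N$-state ring of affinity $\mathcal A$.*

The proofs are in Appendices A and C.1. No assumption is made on the size of the rates or on the number and arrangement of cycles. At $\mathcal A=0$, Eq. (3) reduces to $\mu_1\le\lambda_1$.

Solving $\Phi(\mathcal A;1,N-1)=1$ gives an exact threshold. *The inequality $\mu_1\le\operatorname{Re}\lambda_1$ holds for all $N$-state networks with affinities at most $\mathcal A$ if and only if*

$$\mathcal A\le\mathcal A_{\rm c}(N)=4(N-1)\operatorname{artanh}\Big[\tan\frac{\pi}{2(N-1)}\Big]. \tag{4}$$

One has $\mathcal A_{\rm c}(3)=\infty$, $\mathcal A_{\rm c}(4)\approx7.90$ and $\mathcal A_{\rm c}(5)\approx7.05$, and $\mathcal A_{\rm c}(N)$ decreases to $2\pi$ as $N\to\infty$.

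### 2.2. Higher first passage rates are unconstrained

In a general network the rest of Eq. (1) is destroyed by arbitrarily weak driving. *Take any real numbers $\xi_2<\dots<\xi_{N-1}$ and any list $\eta_1,\dots,\eta_{N-1}$ that is closed under complex conjugation and ordered by real part. For all small $\epsilon>0$ there is an $N$-state network with $\mathcal A=O(\epsilon)$ and*

$$\mu_1=1,\qquad\mu_l=N+\epsilon\xi_l\quad(l\ge2),\qquad\lambda_k=N+\epsilon\eta_k\quad(k\ge1). \tag{5}$$

The construction is in Appendix C.2. For any $k\ge1$ and $l\ge2$, both orderings of $\operatorname{Re}\lambda_k$ and $\mu_l$ thus occur arbitrarily close to equilibrium. Apart from the trivial $0<\mu_1$, the inequality $\mu_1\le\operatorname{Re}\lambda_1$ is the only part of Eq. (1) that is stable for all networks.

## 3. Rings and tilted periodic potentials

In one dimension much more survives. We consider either a ring of $N$ states with nearest-neighbor jumps, or the Fokker–Planck operator

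$$\mathbf L=\partial_xD(x)[\beta U'(x)+\partial_x]$$

on a circle of unit length, with smooth periodic $D>0$ and $U'$. In the second case we put $N=\infty$, and the affinity is the tilt $\mathcal A=\beta|U(1)-U(0)|$. This is the driven version of the setting of [3], and the landscape may contain any number of barriers of any height.

Removing the target opens the ring, so the $\mu_l$ are real and simple. The nonzero relaxation eigenvalues come in pairs $\lambda_{2j-1},\lambda_{2j}$, each either real or complex conjugate. For even $N$ the last eigenvalue is real and unpaired.

*For every $k\ge1$, with $j=\lceil k/2\rceil$,*

$$\begin{aligned}\tau(\lambda_k-\mu_l)&\le\Phi(\mathcal A;\,2j-l,\,N-l)&&\text{for }1\le l<2j,\\ \tau(\mu_l-\lambda_k)&\le\Phi(\mathcal A;\,l-2j,\,l)&&\text{for }2j<l<N.\end{aligned} \tag{6}$$

*For finite $N$, neither right-hand side can be lowered for any choice of $\mathcal A$, $j$ and $l$.*

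The proofs are in Appendices B and C.3. Both right-hand sides are at most $\mathcal A/(2\pi|2j-l|)$. For $\mathcal A>0$ we obtain the shifted interlacing

$$\boxed{\;\mu_{2j-d}\le\operatorname{Re}\lambda_{2j-1}\le\operatorname{Re}\lambda_{2j}\le\mu_{2j+d},\qquad d=\lceil\mathcal A/2\pi\rceil,\;} \tag{7}$$

where each inequality holds whenever its indices exist. In particular, for $\mathcal A\le2\pi$ the original relation $\operatorname{Re}\lambda_{k-1}\le\mu_k\le\operatorname{Re}\lambda_k$ holds for every odd $k$.

The flat tilted potential with $D=1$ shows why even indices must be excluded. Its spectra are

$$\lambda_{2j-1},\lambda_{2j}=4\pi^2j^2\pm2\pi{\rm i}j\mathcal A,\qquad\mu_l=\pi^2l^2+\mathcal A^2/4. \tag{8}$$

Hence $\mu_{2j}>\operatorname{Re}\lambda_{2j}$ at every nonzero tilt, which rules out $d=0$. If $1\le m<\mathcal A/2\pi$, then $\Phi(\mathcal A;m,n)>1$ for large $n$, and the optimality of Eq. (6) rules out $d=m$. The shift in Eq. (7) is therefore the smallest possible.

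## 4. Long-time limit

Beyond the threshold, relaxation still controls the slowest first passage rate. Let $\alpha=\mathcal A/2\pi>0$. Eq. (3) gives

$$\operatorname{Re}\lambda_k-\mu_1\ge\frac{1-\alpha^2}{2\alpha}\,|\operatorname{Im}\lambda_k|.$$

The sector bound of [11] implies $|\operatorname{Im}\lambda_k|\le\alpha\operatorname{Re}\lambda_k$. Using it for $\alpha>1$, we find for every network and target

$$\mu_1\le\Gamma\operatorname{Re}\lambda_1,\qquad\Gamma=\max\Big\{1,\ \frac12+\frac{\mathcal A^2}{8\pi^2}\Big\}. \tag{9}$$

The example (8), which is a limit of uniform finite rings, has $\mu_1/\operatorname{Re}\lambda_1=1/4+\mathcal A^2/(16\pi^2)$. So for $\mathcal A>2\pi$ the constant $\Gamma$ is optimal up to a factor of at most two.

Eq. (9) applies directly to searches by one or many particles. Let $x_0$ maximize a nonnegative eigenvector of $\mathbf M_a$ belonging to $\mu_1$. Since ${\rm e}^{-\mathbf M_at}$ has nonnegative entries, the survival probability from $x_0$ is at least ${\rm e}^{-\mu_1t}$ at all times. The first of $n$ independent particles started at $x_0$ therefore arrives after a mean time of at least $1/(n\Gamma\operatorname{Re}\lambda_1)$.

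Conversely, Eq. (3) bounds the driving force. Any nonreal relaxation eigenvalue $\lambda$ and the rate $\mu_1$ of any target give

$$\mathcal A\ge\frac{2\pi|\operatorname{Im}\lambda|}{\operatorname{Re}\lambda+|\lambda-\mu_1|-\mu_1}. \tag{10}$$

This improves on the estimate $2\pi|\operatorname{Im}\lambda|/\operatorname{Re}\lambda$ of [10, 11] exactly when $|\lambda-\mu_1|<\mu_1$. The gain can be arbitrarily large. In the rings of Appendix C.1 one can send $\mu_1\to\infty$ at fixed $\lambda-\mu_1$, so that the earlier estimate tends to zero while the right-hand side of Eq. (10) stays constant.

## 5. Conclusion

The interlacing of relaxation and first passage is partly stable under driving. Its lowest inequality holds in every network up to affinity $2\pi$, and both this threshold and its finite-size version are exact. The higher inequalities can fail at any driving in general networks. In one dimension they persist with a shift of one index per $2\pi$ of affinity.

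Our results concern the location of the two spectra for a single target state. The best constant in Eq. (9) above the threshold remains open, as do extensions to larger targets and to driven diffusions in higher dimensions.

## Appendix A. Proof of the network bound

We prove the first inequality in Eq. (3). The others follow from the monotonicity of $\Phi$.

The idea of bounding the affinity of a certifying cycle by edge ratios of a complex eigenvector, followed by Jensen's inequality, is used in [12]. The new ingredients are a transformation adapted to the target and a piecewise linear multiplier, which lets us treat edges at the target together with all other edges.

**Real eigenvalues.** This case is the result of [7], and we include the short argument. For real $\mu<\mu_1$ the matrix

$$(\mathbf M_a-\mu)^{-1}=\int_0^\infty{\rm e}^{\mu t}{\rm e}^{-\mathbf M_at}\,{\rm d}t$$

is nonnegative with positive diagonal. Suppose $\mathbf Mu=\lambda u$ with real $\lambda<\mu_1$. Off the target, $u$ equals $u_a(\mathbf M_a-\lambda)^{-1}(W_{xa})_{x\ne a}$, so we may normalize $u_a=1$ and $u\ge0$. Pairing the eigenvalue equation with the positive stationary distribution gives $\lambda=0$. Every real nonzero eigenvalue thus has $\tau(\lambda-\mu_1)=0$.

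**Step 1: transformation.** Let $\mathbf Mu=\lambda u$ with $\lambda$ nonreal, and fix $\mu<\mu_1$. After complex conjugation if necessary,

$$s\equiv\mu-\lambda=|s|{\rm e}^{2{\rm i}\theta},\qquad0<\theta<\pi/2,\qquad c\equiv\cot\theta=\tau(\lambda-\mu).$$

Define $h=(\mathbf M_a-\mu)^{-1}\mathbf 1>0$ off the target, and $h_a=1$. Put $f_x=u_x/h_x$ and $q_{xy}=W_{xy}h_y/h_x$. The rates $q$ have the same affinities as $W$. With $r_x=\sum_yW_{xy}$, the definition of $h$ reads $r_x-\mu=1/h_x+\sum_{y\ne a}q_{xy}$ for $x\ne a$. The eigenvalue equation becomes

$$\sum_{y\ne a}q_{xy}(f_y-f_x)+q_{xa}f_a=(s+1/h_x)f_x\qquad(x\ne a), \tag{A.1}$$

$$\sum_{y\ne a}q_{ay}f_y=(s+r_a-\mu)f_a. \tag{A.2}$$

We normalize $f$ so that $f_a\in\{0,1\}$.

**Step 2: the multiplier.** On the half-planes $H_\pm=\{z:\pm\operatorname{Im}({\rm e}^{{\rm i}\theta}z)\ge0\}$ define

$$g(z)=\begin{cases}\bar z+2c\operatorname{Im}z,&z\in H_+,\\-{\rm e}^{-2{\rm i}\theta}\bar z,&z\in H_-.\end{cases}$$

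Both expressions equal $-z$ on the common boundary, so $g$ is continuous. Direct expansion gives:

| | on $H_+$ | on $H_-$ |
|---|---|---|
| $\operatorname{Im}[g(z)z]$ | $2c(\operatorname{Im}z)^2$ | $\lvert z\rvert^2\sin2\theta$ |
| $\operatorname{Im}[{\rm e}^{2{\rm i}\theta}g(z)z]$ | $2c[\operatorname{Im}({\rm e}^{{\rm i}\theta}z)]^2$ | $0$ |
| $\operatorname{Im}[g(z)+z]$ | $0$ | $2\cos\theta\operatorname{Im}({\rm e}^{{\rm i}\theta}z)$ |

We need four consequences.

(a) $\operatorname{Im}[g(z)z]\ge0$, with equality only on the ray $[0,\infty)$.

(b) $\operatorname{Im}[(s+b)g(z)z]>0$ for $b>0$ and $z\ne0$. Indeed, the first two rows are nonnegative and vanish together only at $z=0$.

(c) $\operatorname{Im}g(z)+\operatorname{Im}z\le0$.

(d) For any $z,v\in\mathbb C$, the function $t\mapsto\operatorname{Im}[g(z+tv)v]$ is nondecreasing. It is continuous and piecewise linear, with slopes $2c(\operatorname{Im}v)^2$ and $|v|^2\sin2\theta$.

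**Step 3: extracting a cycle.** Let $S=\{x:f_x\ne0\}$. For neighboring states in $S$, with $x,y\ne a$, define

$$J_{xy}=\operatorname{Im}[g(f_x)(f_y-f_x)],\qquad J_{xa}=\operatorname{Im}g(f_x),\qquad J_{ax}=\operatorname{Im}f_x.$$

By (c) and (d), $J_{xy}+J_{yx}\le0$ on every edge within $S$, including edges at the target. Moreover,

$$\sum_{y\in S}q_{xy}J_{xy}>0\qquad\text{for all }x\in S. \tag{A.3}$$

For $x=a$ this is the imaginary part of Eq. (A.2). For $x\ne a$, multiply Eq. (A.1) by $g(f_x)$, take imaginary parts and use (b). The omitted terms with $f_y=0$ are nonpositive by (a).

Call $x\to y$ an *arc* if $J_{xy}>0$, and define its cost as

$$E_{xy}=\ln(-J_{yx}/J_{xy})\ge0.$$

The reverse of an arc is never an arc. We claim that some cycle $C$ consisting of arcs satisfies

$$\mathcal A_C>\sum_{x\to y\in C}E_{xy}. \tag{A.4}$$

Suppose not. Then the weights $\ln(q_{xy}/q_{yx})-E_{xy}$ have nonpositive sum along every closed walk of arcs. Let $\ln\pi_y$ be the largest total weight of a walk of arcs ending at $y$, the empty walk included. This maximum is finite, and on each arc it gives

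$$\pi_xq_{xy}J_{xy}+\pi_yq_{yx}J_{yx}\le0.$$

On an edge that carries no arc both terms are nonpositive anyway. Summing over all edges in $S$ contradicts Eq. (A.3).

**Step 4: cost of an inner arc.** Introduce

$$G(t)=\ln\frac{\sin(\theta+t)}{\sin(\theta-t)}=2\operatorname{artanh}(c\tan t)\quad(0\le t<\theta),$$

$$\Lambda(\varphi)=\int_0^\varphi\mathbb 1\{\sin(t+\theta)<0\}\,{\rm d}t.$$

The function $G$ is increasing and convex, with $G(0)=0$. The function $\Lambda$ measures the angle accumulated inside $H_-$, and $\Lambda(2\pi m)=\pi m$.

Represent an arc $x\to y$ with $x,y\ne a$ by the segment from $f_x$ to $f_y$, and put $v=f_y-f_x$. By (d), $\operatorname{Im}[g(z)v]$ is nondecreasing along the segment, from $J_{xy}>0$ to $-J_{yx}$. So the segment avoids $0$. On the positive real axis this quantity equals $z\operatorname{Im}v$, which yields:

(e) Wherever the segment meets the positive real axis, endpoints included, the argument $\varphi$ of $z$ is strictly increasing.

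Let $\delta$ be the increment of $\Lambda(\varphi)$ along the segment, and $\delta_+=\max\{\delta,0\}$. We show that

$$\delta_+<2\theta,\qquad E_{xy}\ge2G(\delta_+/2). \tag{A.5}$$

Only $\delta>0$ needs proof. The part of the segment in $H_-$ then runs from some $z_0$ to $z_1=\rho{\rm e}^{{\rm i}\delta}z_0$, with $\rho>0$ and $\delta<\pi$. Put $B_i=\operatorname{Im}[g(z_i)(z_1-z_0)]/|z_0|^2>0$. By (d), $E_{xy}\ge\ln(B_1/B_0)$, where

$$B_0=\rho\sin(2\theta-\delta)-\sin2\theta,\qquad B_1=\rho^2\sin2\theta-\rho\sin(2\theta+\delta).$$

Positivity of $B_0$ forces $\delta<2\theta$. Let $Q=\sin(\theta+\delta/2)/\sin(\theta-\delta/2)$. The double-angle and addition formulas give $\sin(2\theta+\delta)+Q^2\sin(2\theta-\delta)=2Q\sin2\theta$. Therefore

$$B_1-Q^2B_0=(\rho-Q)^2\sin2\theta\ge0,$$

which proves Eq. (A.5).

**Step 5: cost of a cycle.** We show that for every cycle $C$ of arcs there are $2n_C$ numbers $t_i\in[0,\theta)$ with

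$$\sum_it_i\ge\pi,\qquad\sum_{x\to y\in C}E_{xy}\ge\sum_iG(t_i). \tag{A.6}$$

Each inner arc supplies two copies of its $\delta_+/2$.

*Cycles avoiding the target.* The $n_C$ segments form a closed polygon. By (a), off the ray $[0,\infty)$ we may write

$$\frac{\operatorname{Im}[g(z)\,{\rm d}z]}{\operatorname{Im}[g(z)z]}={\rm d}\ln|z|+\frac{\operatorname{Re}[g(z)z]}{\operatorname{Im}[g(z)z]}\,{\rm d}\varphi.$$

The last coefficient is a continuous function of $\varphi\in(0,2\pi)$ alone, so this form is exact on the slit plane. It is also strictly positive along arcs. The closed polygon must therefore meet the positive real axis.

Start at such a point with $\varphi=0$. By (e), the continuous argument becomes positive and cannot return to $0$. It ends at $2\pi m$ with $m\ge1$. Hence $\sum\delta=\pi m\ge\pi$, and Eq. (A.6) follows from Eq. (A.5).

*Cycles through the target.* Let the cycle be $a\to x\to\dots\to y\to a$, with $n_C-1$ inner arcs. Since $J_{ax}>0$, we can choose the argument $\varphi_x$ of $f_x$ in $(0,\pi)$. Put

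$$t_{\rm in}=\Lambda(\varphi_x)=(\varphi_x-\pi+\theta)_+<\theta.$$

If $t_{\rm in}=0$, then $f_x\in H_+$ and $E_{ax}=0$. Otherwise $J_{ax}=|f_x|\sin(\theta-t_{\rm in})$ and $-J_{xa}=|f_x|\sin(\theta+t_{\rm in})$. In both cases $E_{ax}=G(t_{\rm in})$.

Continue the argument along the inner arcs. By (e) it stays positive. Since $J_{ya}>0$, property (c) gives $\operatorname{Im}f_y<0$, so $\varphi_y\in(2\pi m-\pi,2\pi m)$ for some $m\ge1$. Put

$$t_{\rm out}=\pi m-\Lambda(\varphi_y)=(2\pi m-\theta-\varphi_y)_+<\pi-\theta.$$

If $t_{\rm out}=0$, then $f_y\in H_+$ and $E_{ya}=0$. Otherwise $J_{ya}=|f_y|\sin(\theta-t_{\rm out})$, which forces $t_{\rm out}<\theta$, and $-J_{ay}=|f_y|\sin(\theta+t_{\rm out})$. In both cases $E_{ya}=G(t_{\rm out})$.

Finally $t_{\rm in}+\sum\delta+t_{\rm out}=\pi m\ge\pi$. Together with Eq. (A.5) this proves Eq. (A.6), with $2(n_C-1)+2=2n_C$ numbers.

**Step 6: conclusion.** Eqs. (A.4) and (A.6) and Jensen's inequality give $\pi/(2n_C)<\theta$ and

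$$\mathcal A_C>2n_C\,G\Big(\frac{\pi}{2n_C}\Big)=4n_C\operatorname{artanh}\Big(c\tan\frac{\pi}{2n_C}\Big).$$

Equivalently, $\tau(\lambda-\mu)=c<\Phi(\mathcal A_C;1,n_C)$. Maximizing over cycles and letting $\mu\uparrow\mu_1$ proves Eq. (3). ∎

## Appendix B. Proof of the interlacing on rings

We apply the maximum principle to the Floquet exponent. Its analyticity was used in [13] to bound the relaxation spectrum of a ring on its own.

**Reduction.** Orient the ring along the driving and unroll it onto the line. In the discrete case substitute $v_x=\sigma_xu_x$ with $\sigma_{x+1}/\sigma_x=(W_{x,x+1}/W_{x+1,x})^{1/2}$. The eigenvalue equation becomes the periodic Jacobi equation

$$r_xv_x-b_xv_{x+1}-b_{x-1}v_{x-1}=zv_x,\qquad b_x=(W_{x,x+1}W_{x+1,x})^{1/2}. \tag{B.1}$$

For a diffusion, substituting $v={\rm e}^{-\beta U/2}u$ in the backward equation gives $-(Dv')'+Vv=zv$ with periodic $V$. A Liouville transformation turns this into Hill's equation.

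In both cases $u$ is periodic exactly when $v$ gains the factor ${\rm e}^{\mathcal A/2}$ per period. Let $\Delta(z)$ be the discriminant, that is, the trace of the transfer matrix over one period. The relaxation eigenvalues, with multiplicity, are then the solutions of

$$\Delta(z)=2\cosh(\mathcal A/2). \tag{B.2}$$

The $\mu_l$ are the Dirichlet eigenvalues between two consecutive copies of the target. We use two classical facts [14–17].

(F1) The set where $\Delta\in[-2,2]$ consists of $N$ real bands. They are separated by closed gaps $I_1<I_2<\cdots$, which may be single points, and $\mu_l\in I_l$. There is also a left half-line $I_0$ and, for finite $N$, a right half-line $I_N$. The critical points of $\Delta$ are simple, with exactly one in each bounded gap and no others.

(F2) One has $\Delta=2\cos p$, where $p$ maps the upper half-plane conformally onto $\{0<\operatorname{Re}p<N\pi,\ \operatorname{Im}p>0\}$ minus vertical slits $l\pi+{\rm i}[0,y_l]$ of finite heights $y_l\ge0$. The map extends continuously to the real line. There $\operatorname{Re}p$ is nondecreasing, and it equals $l\pi$ exactly on $I_l$. A bounded gap is mapped up the left side of its slit and down the right side. For $N=\infty$, $p(z)=O(|z|^{1/2})$ as $z\to\infty$.

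**Labeling.** For $\mathcal A=0$ the $\lambda_k$ are the edges of the even gaps, and Eq. (6) follows from (F1). Let $\mathcal A>0$. In the closed upper half-plane Eq. (B.2) means

$$p(z)=2\pi j+{\rm i}\mathcal A/2 \tag{B.3}$$

for an integer $j$. For $0<2j<N$ this gives two real eigenvalues in $I_{2j}$, counted with multiplicity, if $y_{2j}\ge\mathcal A/2$. Otherwise it gives one nonreal eigenvalue and its conjugate. For $j=0$, and for $2j=N$, there is one real eigenvalue.

The harmonic function $\operatorname{Re}p$ is the Poisson integral of its nondecreasing boundary values, so $\operatorname{Re}p'>0$. Hence $\operatorname{Re}z$ increases along the line $\operatorname{Im}p=\mathcal A/2$, and it jumps upwards where this line crosses a slit. The eigenvalue $\lambda_k$ therefore has $j=\lceil k/2\rceil$, in agreement with the ordering of winding numbers in [12].

**The bounds.** If $\lambda_k$ is real, it lies in $I_{2j}$, and the left-hand sides of Eq. (6) vanish by (F1). So let $\operatorname{Im}\lambda_k>0$.

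For $l<2j$ consider the open set $\Omega=\{\operatorname{Im}z>0,\ \operatorname{Re}p(z)>l\pi\}$ and the function

$$w(z)=\sin\frac{p(z)-l\pi}{2(N-l)},$$

replaced by $w=p-l\pi$ if $N=\infty$. On $\Omega$ it takes values in the first quadrant. Thus

$$F(z)=2\arg w(z)-\arg(z-\mu_l)$$

is bounded and harmonic there. Apart from $\infty$ and the endpoints of $I_l$, the boundary points of $\Omega$ are of two kinds.

- At points with $\operatorname{Re}p=l\pi$ and $\operatorname{Im}p>0$, we have $2\arg w\to\pi\ge\arg(z-\mu_l)$.
- At real points to the right of $I_l$, we have $\arg(z-\mu_l)\to0$, while $\arg w\ge0$.

So $\liminf F\ge0$ at all but finitely many boundary points. The maximum principle for bounded harmonic functions gives $F\ge0$ on $\Omega$. Since $\tan\arg\sin(x+{\rm i}y)=\tanh y\cot x$, inserting Eq. (B.3) yields the first line of Eq. (6).

For $l>2j$ use $\Omega=\{\operatorname{Im}z>0,\ \operatorname{Re}p<l\pi\}$ and $w=\sin[(l\pi-p)/2l]$, which lies in the fourth quadrant. Take $F=\arg(\mu_l-z)-2\arg w$, with $\arg(\mu_l-z)\in(-\pi,0)$. Where $\operatorname{Re}p=l\pi$ and $\operatorname{Im}p>0$, we have $-2\arg w\to\pi$. At real points to the left of $I_l$, we have $\arg(\mu_l-z)\to0$. Again $F\ge0$, and Eq. (B.3) yields the second line. ∎

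## Appendix C. Proof of optimality

All three constructions use the following observation. Let $\mathbf X$ be a real irreducible matrix with nonpositive off-diagonal entries and a symmetric pattern of zeros. Its eigenvalue $\nu$ of smallest real part is real and has a positive eigenvector $v$. The rates $W_{xy}=-X_{xy}v_y/v_x$ define a network whose matrix $\mathbf M$ is diagonally similar to $\mathbf X-\nu$. Cycle affinities and all differences $\lambda_k-\mu_l$ can therefore be read off from $\mathbf X$.

### C.1. The network bound

Let $n=N-1$ and $0<\mathcal A'<\mathcal A$. Put

$$\kappa=\frac{\mathcal A'/2+{\rm i}\pi}{n},\qquad s=4\sinh^2\frac\kappa2,\qquad f_x=\frac{{\rm e}^{\kappa x}}{1-{\rm e}^{\kappa}}\quad(0\le x\le n+1).$$

Then $\operatorname{Im}s>0$, $\operatorname{Im}f_0>0$ and $f_{x+1}-2f_x+f_{x-1}=sf_x$. Also

$$f_0-f_1=1,\qquad f_{n+1}-f_n={\rm e}^{\mathcal A'/2},\qquad f_n=-{\rm e}^{\mathcal A'/2}f_0.$$

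Define $\mathbf B=-\mathbf X$ on the states $1,\dots,n,a$ as follows. Its block on $1,\dots,n$ is the generator of the reflecting nearest-neighbor walk with unit rates. The other nonzero off-diagonal entries are

$$B_{1a}=1,\qquad B_{na}={\rm e}^{\mathcal A'/2},\qquad B_{a1}=K+\gamma,\qquad B_{an}=K{\rm e}^{-\mathcal A'/2},$$

where $K>0$ and $\gamma=\operatorname{Im}s/\operatorname{Im}f_0>0$.

With $f_a=1$, the identities above show that rows $1,\dots,n$ of $\mathbf Bf=sf$ hold. Row $a$ holds if we choose $B_{aa}=K+\gamma+s-\gamma f_0$, which is real by the definition of $\gamma$.

The ring has affinity $\mathcal A'+\ln(1+\gamma/K)$, and this equals $\mathcal A$ for a suitable $K$. The largest eigenvalue of the reflecting walk is $0$. The associated network thus has a relaxation eigenvalue with $\lambda-\mu_1=-s$, and

$$\tau(-s)=\cot\arg\sinh(\kappa/2)=\Phi(\mathcal A';1,n).$$

Varying $\mathcal A'$ over $(0,\mathcal A)$ proves the optimality of Eqs. (3) and (4). Moreover $\mu_1=-\nu\ge B_{aa}\to\infty$ as $K\to\infty$ at fixed $\mathcal A'$, as used in Sec. 4. ∎

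### C.2. The higher first passage rates

With the numbers in Eq. (5), expand in partial fractions:

$$\frac{-z\prod_{k\ge1}(\lambda_k-z)}{\prod_l(\mu_l-z)}=b_0-z-\sum_l\frac{R_l}{\mu_l-z},\qquad R_l=\frac{\mu_l\prod_{k\ge1}(\lambda_k-\mu_l)}{\prod_{i\ne l}(\mu_i-\mu_l)}.$$

The coefficients are real, with $R_1=N-1+O(\epsilon)$ and $R_l=O(\epsilon^2)$ for $l\ge2$. Take an orthonormal basis $e_1,\dots,e_{N-1}$ of $\mathbb R^{N-1}$ with $e_1=\mathbf 1/\sqrt{N-1}$. Listing the target first, set

$$\mathbf X=\begin{pmatrix}b_0&-\sum_l\operatorname{sgn}(R_l)\sqrt{|R_l|}\,e_l^{\top}\\[2pt]-\sum_l\sqrt{|R_l|}\,e_l&\sum_l\mu_le_le_l^{\top}\end{pmatrix}.$$

The lower block has the eigenvalues $\mu_l$, and by the Schur complement formula $\mathbf X$ has the eigenvalues $0,\lambda_1,\dots,\lambda_{N-1}$. The lower block equals $N\mathbf I-\mathbf 1\mathbf 1^{\top}+O(\epsilon)$, so every off-diagonal entry of $\mathbf X$ is $-1+O(\epsilon)$. For small $\epsilon$ the observation above applies with $\nu=0$, and all affinities are $O(\epsilon)$. ∎

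### C.3. The ring bounds

We use the inverse theorem for periodic Jacobi matrices [18, 19]. Let $\Delta$ be a real polynomial of degree $N$, positive near $-\infty$, such that $\Delta^2-4$ has $2N$ simple real zeros. Then, for any choice of one point in each bounded gap, there is an equation (B.1) with real $r_x$ and positive $b_x$ that has discriminant $\Delta$ and these Dirichlet eigenvalues.

Multiplying its forward and backward couplings by ${\rm e}^{\pm\mathcal A/2N}$ gives a ring matrix $\mathbf X$ of affinity $\mathcal A$. Its eigenvalues solve Eq. (B.2), and its Dirichlet eigenvalues are unchanged. We omit the common shift $\nu$. We may assume $\mathcal A>0$ and $2j<N$, since otherwise the bound is zero.

For $l<2j$ let $n=N-l$, let $T_n$ be the Chebyshev polynomial, and take

$$\Delta(z)=2(1+\epsilon)(-1)^lT_n(-z)\prod_{i=1}^l\Big(1+\frac{z}{iR}\Big).$$

Fix $\epsilon>0$ and let $R$ be large. Consider the $N+1$ points $-(i+\tfrac12)R$ for $i=l,\dots,1$ and $-\cos(m\pi/n)$ for $m=0,\dots,n$. At these points $\Delta$ alternates in sign and exceeds $2$ in modulus. So the inverse theorem applies, and $-1\in I_l$. Choose $\mu_l=-1$.

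Let $R\to\infty$ and then $\epsilon\to0$. By Hurwitz's theorem, $l$ solutions of Eq. (B.2) escape to the left, with $z/R\to-1,\dots,-l$. The other $n$ converge to the solutions of $(-1)^lT_n(-z)=\cosh(\mathcal A/2)$, namely

$$z=-\cos\frac{\pi m\pm{\rm i}\mathcal A/2}{n},\qquad0\le m\le n,\quad m\equiv l\pmod2.$$

Their real parts increase with $m$, so the pair $\lambda_{2j-1},\lambda_{2j}$ corresponds to $m=2j-l$. For this pair

$$\lambda-\mu_l\to2\sin^2\frac{\pi(2j-l)\pm{\rm i}\mathcal A/2}{2n},$$

and $\tau(\lambda-\mu_l)\to\Phi(\mathcal A;2j-l,N-l)$.

For $l>2j$ take instead

$$\Delta(z)=2(1+\epsilon)T_l(-z)\prod_{i=1}^{N-l}\Big(1-\frac{z}{iR}\Big),\qquad\mu_l=1.$$

The same argument applies, with $N-l$ solutions now escaping to the right. It gives

$$\mu_l-\lambda\to2\sin^2\frac{\pi(l-2j)\pm{\rm i}\mathcal A/2}{2l},$$

and hence $\tau(\mu_l-\lambda)\to\Phi(\mathcal A;l-2j,l)$. ∎

## References

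[1] S. Redner, *A Guide to First-Passage Processes* (Cambridge University Press, 2001).

[2] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[3] D. Hartich and A. Godec, *Duality between relaxation and first passage in reversible Markov dynamics: rugged energy landscapes disentangled*, arXiv:1802.10046.

[4] D. Hartich and A. Godec, *Interlacing relaxation and first-passage phenomena in reversible discrete and continuous space Markovian dynamics*, arXiv:1802.10049.

[5] M. Brown, *Interlacing eigenvalues in time reversible Markov chains*, Math. Oper. Res. **24**, 847 (1999).

[6] J. A. Fill and V. Lyzinski, *Hitting times and interlacing eigenvalues: a stochastic approach using intertwinings*, arXiv:1201.6441.

[7] C. A. Hall and T. A. Porsching, *A separation theorem for nonsymmetric matrices*, J. Math. Anal. Appl. **23**, 209 (1968).

[8] D. Hershkowitz, V. Mehrmann and H. Schneider, Linear Algebra Appl. **88/89**, 373 (1987).

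[9] P. H. Baxendale, Ann. Appl. Probab. **15**, 700 (2005).

[10] A. C. Barato and U. Seifert, Phys. Rev. E **95**, 062409 (2017).

[11] N. Ohga, S. Ito and A. Kolchinsky, Phys. Rev. Lett. **131**, 077101 (2023).

[12] A. Kolchinsky, N. Ohga and S. Ito, *Cycle affinity and winding localize eigenvalues of Markov generators*, arXiv:2605.15884.

[13] R. Xu and C. Meng, *Kinetic heterogeneity tightens thermodynamic bounds on spectra of Markov cycles*, arXiv:2608.22934.

[14] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).

[15] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Ch. 7.

[16] V. A. Marchenko and I. V. Ostrovskii, *A characterization of the spectrum of Hill's operator*, Math. USSR-Sb. **26**, 493 (1975).

[17] A. Eremenko and P. Yuditskii, *Comb functions*, Contemp. Math. **578**, 99 (2012).

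[18] P. van Moerbeke, *The spectrum of Jacobi matrices*, Invent. Math. **37**, 45 (1976).

[19] W. E. Ferguson, *The construction of Jacobi and periodic Jacobi matrices with prescribed spectra*, Math. Comp. **35**, 1203 (1980).
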